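\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Global existence and complete blow-up for evolution equations of $p$-Laplace type with a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth bounded domain $\Omega$ of $\R^N$ and $p>1$, we study the problem
\[
\left\{
\begin{array}{ll}
u_t-\Delta_pu=g(u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0\geq0&\text{in }\Omega,
\end{array}
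\right.
\]
where $g\geq0$ is nondecreasing and $\int^\infty ds/g<\infty$. For $p=2$ and convex $g$, Brezis, Cazenave, Martel and Ramiandrisoa proved that a global solution exists if and only if the stationary problem has a weak, possibly unbounded, solution. We show that this equivalence holds for every $p<2$ and fails for every $p>2$. For $p>2$ we recover it under growth and convexity conditions adapted to the operator. In convex domains no convexity of $g$ is needed, and we obtain in any dimension a necessary and sufficient condition on $g$ for the blow-up to be generically complete.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain with smooth boundary, and $p>1$. This article concerns the parabolic problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t-\Delta_pu=g(u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
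u(0)=u_0&\text{in }\Omega,
\end{array}
\right.
\end{equation}
and its relation with the stationary problem
\begin{equation}\label{E}
-\Delta_pw=g(w)\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $u_0\in L^\infty(\Omega)$ is nonnegative, and $g:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz. The model sources are $\lambda e^u$, $\lambda(1+u)^q$ and $u^q$, with $q>\max(1,p-1)$.

Problem (\ref{P}) has a unique weak solution on a maximal interval $[0,T^*)$, $T^*=T^*(u_0)$, which is bounded on $\Omega\times[0,T]$ for every $T<T^*$. It is called \textit{global} if $T^*=\infty$. Otherwise it is unbounded as $t\to T^*$. We address two questions. Is the existence of a global solution equivalent to the solvability of (\ref{E})? When $T^*<\infty$, can the solution be continued after $T^*$, or is the blow-up complete?\medskip

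We first recall what is known \textit{for $p=2$}. Suppose that $g$ is convex and
\begin{equation}\label{osg}
\int^\infty\frac{ds}{g(s)}<\infty.
\end{equation}
Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} proved that (\ref{P}) has a global solution for some $u_0$ if and only if (\ref{E}) has a weak solution $w$, and that the solution is then global for any bounded $u_0\leq w$. The difficulty is that $w$ may be unbounded, so that the inequality $u\leq w$ does not exclude blow-up.

The second question goes back to Baras and Cohen \cite{BC}. For convex $g$ the blow-up of solutions increasing in time is complete, see \cite{BC,Ma}. For supercritical powers some solutions do continue after $T^*$, see \cite{GV2,QS}. The proofs of \cite{BCMR} use the linearity of the operator twice: the equation is tested with the first eigenfunction, and a solution of the heat equation is subtracted from a stationary barrier.\medskip

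\textit{For $p\neq2$}, problem (\ref{E}) and its unbounded extremal solutions are studied in \cite{GPP,CS,AB}. In one space dimension, Galaktionov and V\'azquez \cite{GV1} showed that complete blow-up for quasilinear heat equations is decided by the existence of singular travelling waves, see also \cite{Ga}.

In any dimension, Bidaut-V\'eron and Nguyen \cite{BN} solved (\ref{P}) with an additional measure, for power and exponential sources. Their idea is to use a solution of the elliptic problem, plus a constant, as a barrier for a monotone sequence of parabolic approximations, and then to pass to the limit by a stability theorem. It gives renormalized solutions on any time interval, dominated by a Wolff potential or by a steady state. Whether such a domination prevents blow-up in $L^\infty$ is not considered there. We know of no analogue of the theorem of \cite{BCMR} for any $p\neq2$, and of no criterion for complete blow-up with a general source when $p\neq2$ and $N\geq2$.

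\section{Main results}

We set $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $T_k(s)=\min(s,k)$. Let $X$ be the cone of nonnegative functions in $C^1(\overline\Omega)$ vanishing on $\partial\Omega$. We write $a\ll b$ if $a+\eta d\leq b$ a.e. in $\Omega$ for some $\eta>0$. \textit{We always assume}
\begin{equation}\label{H}
\int^\infty\frac{ds}{g(s)}<\infty,\qquad\lim_{s\to\infty}\frac{g(s)}{s^{p-1}}=\infty,
\end{equation}
except in Theorem \ref{crit}. The first condition implies $g(s)/s\to\infty$. Thus (\ref{H}) reduces to its first condition for $p\leq2$, and to the second one for $p>2$.

A \textit{weak supersolution} of (\ref{E}) is a measurable function $w\geq0$, finite a.e., such that for every $k>0$
\[
T_k(w)\in W^{1,p}_{loc}(\Omega),\qquad-\Delta_pT_k(w)\geq g(w)\chi_{\{w<k\}}\quad\text{in }\mathcal D'(\Omega).
\]
It is a \textit{weak solution} if moreover $g(w)\in L^1_{loc}(\Omega)$, $-\Delta_pw=g(w)$ in $\mathcal D'(\Omega)$, and $w$ is the limit of the solutions $z_k\in W^{1,p}_0(\Omega)$ of $-\Delta_pz_k=T_k(g(w))$. The last requirement expresses the boundary condition. For $p=2$ this is the notion used in \cite{BCMR}.\medskip

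In Section \ref{prop} we pass from the evolution to the steady state, with no further assumption.

\begin{theorem}\label{toE}
If (\ref{P}) has a global solution for some $u_0$, then (\ref{E}) has a minimal weak solution $w$, and the solution of (\ref{P}) with $u_0=0$ increases to $w$ as $t\to\infty$.
\end{theorem}

For the converse in a general domain we use the following condition:
\begin{equation}\label{A}
\begin{array}{l}
\text{there is a positive nondecreasing convex function $h$ on some $[s_0,\infty)$,}\\
\text{$s_0>0$, such that $\int^\infty ds/h<\infty$ and $g/h^{p-1}$ is nondecreasing.}
\end{array}
\end{equation}
For $p\leq2$ it holds, with $h=g$, whenever $g$ is convex. For any $p$ it holds if $g(s)/s^q$ is eventually nondecreasing for some $q>p-1$, or if $g^{1/(p-1)}$ is eventually convex and $\int^\infty g^{-1/(p-1)}ds<\infty$.

\begin{theorem}\label{toP}
Assume that (\ref{A}) holds, or that $\Omega$ is convex. Let $w$ be a weak supersolution of (\ref{E}). Then the solution of (\ref{P}) is global for every $u_0\in X$ such that $u_0\ll w$.
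\end{theorem}

\begin{corollary}\label{equi}
Assume that (\ref{A}) holds, or that $\Omega$ is convex. Then (\ref{P}) has a global solution for some $u_0$ if and only if (\ref{E}) has a weak solution. In particular this is true in any smooth bounded domain when $p\leq2$ and $g$ is convex and satisfies (\ref{osg}).
\end{corollary}

For $p>2$ the assumptions of \cite{BCMR} are not sufficient. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$.

\begin{theorem}\label{crit}
Let $p>2$ and $g(s)=1+\lambda_1s^{p-1}$, which is convex and satisfies (\ref{osg}). Then the solution of (\ref{P}) is global for every $u_0\in X$, but (\ref{E}) has no weak supersolution.
\end{theorem}

Next we turn to the continuation after $T^*$. Let $u_n$ be the solution of (\ref{P}) with $g$ replaced by $g_n=\min(g,n)$. It is global and nondecreasing in $n$. The limit $\overline u$, with values in $[0,\infty]$, is the \textit{proper solution}. For $T<T^*$ we have $u_n=u$ on $[0,T]$ when $n$ is large. We set
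\[
T^c(u_0)=\inf\{T>0:\overline u\equiv\infty\text{ in }\Omega\times(T,\infty)\}\in[T^*(u_0),\infty].
\]
The blow-up is \textit{complete} if $T^c=T^*$. The relevant condition is
\begin{equation}\label{GV}
\limsup_{s\to\infty}\frac{g(s)}{s^{1/(p-1)}}=\infty,
\end{equation}
which follows from (\ref{H}) when $p\geq2$. The exponent is the one given by the travelling wave analysis of \cite{GV1,Ga}.

\begin{theorem}\label{comp}
Let $\Omega$ be convex. Let $u_0\in X$, and let $\overline v$ be the proper solution with datum $v_0\in L^\infty(\Omega)$, where $u_0\ll v_0$.

\noindent(i) For every $T>T^*(u_0)$ there is a ball $B\subset\Omega$ such that $\overline v\equiv\infty$ in $B\times(T,\infty)$.

\noindent(ii) If (\ref{GV}) holds, then $T^c(v_0)\leq T^*(u_0)$. Consequently, for any $\zeta\in X$ with $0\ll\zeta$,
\[
T^c(u_0+\kappa\zeta)=T^*(u_0+\kappa\zeta)\qquad\text{for all but countably many }\kappa>0.
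\]
\end{theorem}

The exceptional values of $\kappa$ cannot be avoided, even for $p=2$, see \cite{GV2,QS}. Condition (\ref{GV}) is also necessary:

\begin{theorem}\label{inc}
If (\ref{GV}) fails, then $p<2$, and $T^*<T^c$ on a nonempty relatively open subset of $X$.
\end{theorem}

For the zero datum there is no exception.

\begin{theorem}\label{zero}
Let $g(0)>0$. Assume either that $\Omega$ is convex and (\ref{GV}) holds, or that $p\geq2$ and (\ref{A}) holds. Then $T^c(0)=T^*(0)$.
\end{theorem}

Like \cite{BN}, we use a stationary barrier, monotone approximations, and a stability result for the limit. To exclude blow-up we deform the barrier, by a bounded concave function in Section \ref{gen}, and by small dilations and translations in Section \ref{conv}. The deformation creates an error at low values of the solution, which we absorb by a constant growing in time. This works only during a time $\tau_0$, but \textit{$\tau_0$ does not depend on the size of the deformation}. We can therefore start at a time $t_0>T^*-\tau_0$, where the solution is still regular and a qualitative strict comparison is enough. This replaces the linear estimates of \cite{BCMR}.

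Several tools are borrowed. The concave change of unknown comes from \cite{BCMR}, and was used for (\ref{E}) in \cite{CS,AB}. Condition (\ref{A}) is modelled on \cite{FM}. Strict comparison by linearization near the boundary is as in \cite{GuVe}, the boundary estimate by moving planes as in \cite{FLN,FM}, and the expanding subsolutions are in the spirit of \cite{AW}. Comparison with translated and rescaled solutions is classical in free boundary problems, see \cite{CVW}. For $p=2$ and power sources, inequalities like $T^c(v_0)\leq T^*(u_0)$ are known, see \cite{BC,QS}.

Some cases remain open. Theorem \ref{toP} requires $u_0\ll w$, whereas \cite{BCMR} allows any bounded $u_0\leq w$ when $p=2$; this does not affect Corollary \ref{equi}. In nonconvex domains we do not know whether (\ref{A}) can be removed, nor whether Theorem \ref{comp} holds.

\section{Comparison and regularity results}

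Let $\phi$ be the positive first eigenfunction of $-\Delta_p$, with $\max\phi=1$. Recall that $\phi\in X$ and $0\ll\phi$, see \cite{Va}. The following standard inequality is obtained with the test function $\e^{-1}T_\e((u-v-\delta)^+)$.

\begin{proposition}\label{L1}
Let $D$ be a bounded open set. Let $u,v$ be bounded functions in $C([t_1,t_2];L^2(D))\cap L^p(t_1,t_2;W^{1,p}_{loc}(D))$ such that $u_t-\Delta_pu\leq f_1$ and $v_t-\Delta_pv\geq f_2$, with $f_1,f_2$ bounded. Assume either that $u,v\in L^p(t_1,t_2;W^{1,p}_0(D))$, or that for each $\delta>0$ we have $u\leq v+\delta$ near $\partial D\times[t_1,t_2]$. Then for $t\in[t_1,t_2]$
\[
\int_D(u-v)^+(t)\,dx\leq\int_D(u-v)^+(t_1)\,dx+\int_{t_1}^t\int_{\{u>v\}}(f_1-f_2)\,dx\,ds.
\]
\end{proposition}

Together with Gronwall's lemma it gives the comparison principle for locally Lipschitz sources, which we use freely. We also recall the regularity results of \cite{DB} and \cite{Li}.

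\begin{proposition}\label{reg}
Let $u$ be a bounded weak solution of $u_t-\Delta_pu=f$ in $\Omega\times(0,T)$, with $f$ bounded and $u=0$ on $\partial\Omega\times(0,T)$.

\noindent(i) For $\delta>0$, $u$ is H\"older continuous in $\overline\Omega\times[\delta,T]$, with a modulus depending only on $p,\Omega,\delta,\|u\|_\infty,\|f\|_\infty$. It is continuous up to $t=0$ if $u(0)\in X$.

\noindent(ii) If $u(0)\in X\cap C^\infty(\overline\Omega)$, then $\nabla u$ is continuous in $\overline\Omega\times[0,T]$.
\end{proposition}

\begin{lemma}\label{bar}
(i) If $g(0)>0$, there is $\eta>0$ such that $u_n\geq\eta t\phi$ for all $n\geq1$ and $0\leq t\leq1$.

\noindent(ii) If $w$ is a weak supersolution of (\ref{E}), $u_0\in X$ and $u_0\leq w$, then $\overline u(\cdot,t)\leq w$ a.e. for every $t$. In particular $0\ll w$ if $g(0)>0$.
\end{lemma}

\begin{proof}
(i) For $\eta$ small, $V=\eta t\phi$ satisfies $V_t-\Delta_pV\leq\eta+\lambda_1\eta^{p-1}\leq g_1(0)$.

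(ii) Fix $n,T$ and $k>\sup_{\Omega\times[0,T]}u_n$. Where $u_n>T_k(w)$ we have $w<k$, hence
\[
g_n(u_n)-g(w)\chi_{\{w<k\}}\leq C(u_n-T_k(w)).
\]
By Proposition \ref{L1}, $u_n\leq T_k(w)$. The last assertion follows from (i) with $u_0=0$.
\end{proof}

We call $(a,b)$ an \textit{ordered pair} if $a,b\in X\cap C^\infty(\overline\Omega)$ and $0\ll a\ll b$. If $u_0\in X$ and $u_0\ll v$, there is an ordered pair with $u_0\leq a$ and $b\leq v$. Indeed we can approximate $u_0$ in $C^1(\overline\Omega)$ by smooth functions vanishing on $\partial\Omega$, and add small multiples of a smooth function comparable to $d$.

The next lemma provides the strict inequality at a regular time.

\begin{lemma}\label{gap}
Let $(a,b)$ be an ordered pair, $u$ the solution with datum $a$, and $0<t_0<T^*(a)<\infty$. There exists $\tilde a\in X$, with $a\leq\tilde a\leq b$ and $T^*(\tilde a)>t_0$, whose solution $\tilde u$ satisfies $\tilde u(\cdot,t_0)>u(\cdot,t_0)$ in $\Omega$.
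\end{lemma}

\begin{proof}
Fix $t_1\in(t_0,T^*(a))$.

\textit{Step 1: $u\geq cd$ in $\Omega\times[0,t_1]$ for some $c>0$.} If $p\geq2$, compare with $V=\eta e^{-\lambda_1t}\phi$, $\eta$ small, which satisfies $V_t-\Delta_pV=\lambda_1(V^{p-1}-V)\leq0$.

Let $p<2$ and $0<t_2\leq t_1$. Then $u(\cdot,t_2)\not\equiv0$. This follows from Lemma \ref{bar}(i) if $g(0)>0$, and from $T^*(a)<\infty$ if $g(0)=0$. Suppose that $u(x_0,t_2)>0$ and $R<d(x_0)$. By continuity, $u$ has a positive lower bound on some $\overline B(x_0,r)\times[t_2-\delta,t_2]$, with $r<R$. For $k$ large, $\omega=e^{-k|x-x_0|}-e^{-kR}$ satisfies $\Delta_p\omega\geq c'>0$ in $\{r<|x-x_0|<R\}$. Hence for $\eta$ small
\[
V=\eta\,(t-t_2+\delta)^{1/(2-p)}\omega
\]
satisfies $V_t\leq\Delta_pV$ in this annulus, and lies below $u$ by comparison. Thus $u(\cdot,t_2)>0$ in $B(x_0,R)$. Since $\Omega$ is connected, $u>0$ in $\Omega\times[0,t_1]$. Finally $\Delta_p(e^{kd})\geq0$ near $\partial\Omega$ for $k$ large, and comparison with $\eta(e^{kd}-1)$ in a boundary strip gives the claim.

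\textit{Step 2.} Let $L$ be a Lipschitz constant of $g$ on $[0,1+\sup_{\Omega\times[0,t_1]}u]$, and $\tilde a=a+\kappa(b-a)$. For $\kappa>0$ small, $u+\|\tilde a-a\|_\infty e^{Lt}$ is a supersolution on $[0,t_1]$. So $T^*(\tilde a)>t_1$, and $\tilde u\geq u$. By Step 1 and Proposition \ref{reg}(ii), there is $d_0>0$ such that
\[
\nabla u\cdot\nabla d\geq c/2,\qquad\nabla\tilde u\cdot\nabla d\geq c/2\qquad\text{in }\{d<2d_0\}\times[0,t_1].
\]
In this set $z=\tilde u-u\geq0$ satisfies
\[
z_t-\operatorname{div}(\mathcal M\nabla z)=g(\tilde u)-g(u)\geq0,
\]
where $\mathcal M$ is the mean of the Jacobian of $\xi\mapsto|\xi|^{p-2}\xi$ on the segment $[\nabla u,\nabla\tilde u]$. This matrix is bounded and uniformly elliptic. As $z(\cdot,0)>0$, the weak Harnack inequality \cite{Tr} gives $z>0$ in $\{0<d<2d_0\}\times[0,t_0]$.

Therefore $z\geq c_1>0$ on the parabolic boundary of $\{d>d_0\}\times(0,t_0)$. Since $g$ is nondecreasing, $u+c_1$ is a subsolution. Hence $z\geq c_1$ in this cylinder.
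\end{proof}

\section{Propagation of large values}\label{prop}

We show that a solution which is large on a ball becomes infinite there in a short time. The argument uses one subsolution, rescaled at each level.

\begin{lemma}\label{sub}
There exist $R_0\geq1$ and $S>0$, depending only on $N,p$, with the following property. For any $R\geq R_0$ there is a Lipschitz function $U\geq0$ on $\R^N\times[0,S]$, vanishing for $|x|\geq R+R_0$, such that $U_t-\Delta_pU\leq\chi_{\{U>1\}}$ and
\[
U(\cdot,0)\leq2\chi_{B_R},\qquad U\geq2\ \text{ in }B_{R/2}\times[0,S],\qquad U(\cdot,S)=4\ \text{ in }B_{R+1}.
\]
\end{lemma}

\begin{proof}
Choose $\psi\in C^1([0,1])$ with $\psi(0)=0$, $\psi>0$ on $(0,1]$ and $\psi'<0$ on $[1/4,1]$, such that $\varphi(y)=\int_y^1\psi^{1/(p-1)}$ satisfies $\varphi(0)=4$ and $\varphi(1/4)>2$. Extend $\varphi$ by $4$ for $y<0$ and by $0$ for $y>1$. Fix $\Lambda\geq1$ with $\Lambda^{-p}\max|\psi'|\leq1/2$. For $c\in(0,1/2)$ and $R_0\geq2\Lambda$, set
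\[
S=\frac{\Lambda+1}{c},\qquad m(t)=\frac12+\frac t{2S},\qquad y=\frac{|x|-R+\Lambda-ct}{\Lambda},\qquad U=m(t)\varphi(y).
\]
The pointwise conditions are clear. For $y<0$ we have $U_t-\Delta_pU=2/S\leq1$ and $U\geq2$. For $0<y<1$ we have $|x|\geq R_0/2$, and
\begin{align*}
U_t-\Delta_pU&=m^{p-1}\Lambda^{-p}\psi'(y)+E,\\
E&=\frac{\varphi}{2S}+\frac{cm|\varphi'|}{\Lambda}+\frac{(N-1)m^{p-1}\psi}{\Lambda^{p-1}|x|}\leq C\Big(c+\frac1{R_0}\Big).
\end{align*}
Take $c$ small and $R_0$ large, so that $E\leq1/2$ and $E\leq2^{1-p}\Lambda^{-p}\min_{[1/4,1]}|\psi'|$. Then $U_t-\Delta_pU\leq0$ for $1/4\leq y<1$. For $y<1/4$ we get $U_t-\Delta_pU\leq1$, and there $U>1$. The flux $|\nabla U|^{p-2}\nabla U$ is continuous across $y=0$. Its jump across $y=1$ adds a nonnegative measure to $\Delta_pU$.
\end{proof}

For $M$ large we set
\[
r_M=\Big(\frac{M^{p-1}}{g(M)}\Big)^{1/p},\qquad\sigma_M=\frac M{g(M)}.
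\]

\begin{lemma}\label{step}
Let $n\geq g(M)>0$, $\rho\geq R_0r_M$ and $B(x_0,\rho+R_0r_M)\subset\Omega$. If $u_n(\cdot,t_1)\geq2M$ in $B(x_0,\rho)$, then
\[
u_n(\cdot,t_1+S\sigma_M)\geq4M\ \text{ in }B(x_0,\rho+r_M),\qquad u_n\geq2M\ \text{ in }B(x_0,\rho/2)\times[t_1,\infty).
\]
\end{lemma}

\begin{proof}
Take $R=\rho/r_M$ and $V=MU((x-x_0)/r_M,(t-t_1)/\sigma_M)$. Then
\[
V_t-\Delta_pV\leq g(M)\chi_{\{V>M\}}\leq g_n(V),
\]
so $V\leq u_n$. This gives the first inequality, and the second one up to the time $t_1+S\sigma_M$. At that time the hypothesis holds again, and we iterate.
\end{proof}

\begin{proposition}\label{inv}
For any $\rho,\tau>0$ there is $M_0$ with the following property. If $u_n(\cdot,t_1)\geq2M_0$ in a ball $B(x_0,2\rho)\subset\Omega$, for some $n$ and $t_1\geq0$, then $\overline u\equiv\infty$ in $B(x_0,\rho/2)\times[t_1+\tau,\infty)$. If (\ref{GV}) holds, then $\overline u\equiv\infty$ in $\Omega\times(t_1+\tau,\infty)$.
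\end{proposition}

\begin{proof}
By (\ref{H}) we can choose $M_0$ such that $R_0r_M\leq\rho$ for all $M\geq M_0$, and
\[
S\sum_{j\geq0}\sigma_{2^jM_0}\leq2S\int_{M_0/2}^\infty\frac{ds}{g(s)}\leq\tau.
\]
Apply Lemma \ref{step} successively with $M=2^jM_0$, increasing $n$ at each step. We obtain that for every $M$, and all large $n$,
\[
u_n\geq2M\quad\text{in }B(x_0,\rho/2)\times[t_1+\tau,\infty).
\]
This is the first assertion.

Now join $x_0$ to a point $x\in\Omega$ by a polygonal path in $\Omega$, of length $l$. For $M$ large, Lemma \ref{step} applies to the balls of radius $R_0r_M$ centered on the path. In a time $S\sigma_M$ it moves the center of a ball where $u_n\geq2M$ by any distance up to $r_M$. Hence
\[
\overline u(x,t)\geq2M\qquad\text{for }t\geq t_1+\tau+S\Big(l\,\frac{\sigma_M}{r_M}+\sigma_M\Big).
\]
We have $\sigma_M\to0$ and $\sigma_M/r_M=(M^{1/(p-1)}/g(M))^{(p-1)/p}$. Under (\ref{GV}) this quotient tends to $0$ along a sequence $M\to\infty$.
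\end{proof}

\begin{proof}[Proof of Theorem \ref{toE}]
By comparison, the solution $u$ with $u_0=0$ is global. The corresponding $u_n$ are nondecreasing in $t$, and bounded by the solution $z\in W^{1,p}_0(\Omega)$ of $-\Delta_pz=n$. By Proposition \ref{reg}(i), $u_n(\cdot,t)$ converges uniformly to a function $w_n$ as $t\to\infty$.

The energy identity shows that $u_n(\cdot,t)$ is bounded in $W^{1,p}_0(\Omega)$ and $\partial_tu_n\in L^2(\Omega\times(0,\infty))$. So $-\Delta_pu_n(\cdot,t_j)\to g_n(w_n)$ in $L^2(\Omega)$ for some $t_j\to\infty$, and by monotonicity of the operator
\[
-\Delta_pw_n=g_n(w_n),\qquad w_n\in W^{1,p}_0(\Omega)\cap C(\overline\Omega).
\]

The $w_n$ increase to $w=\sup_tu(\cdot,t)$, which is either identically infinite or $p$-superharmonic, see \cite[Lemma 7.3]{HKM}. In the first case $w_n\to\infty$ uniformly on a closed ball, by Dini's theorem. Then Proposition \ref{inv} contradicts the fact that $u$ is global.

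Thus $w$ is $p$-superharmonic, and in particular finite a.e. The operator $\Delta_p$ is weakly continuous along such sequences, see \cite{KM,TW}: we have $-\Delta_pw_n\to-\Delta_pw$ and $-\Delta_pT_k(w_n)\to-\Delta_pT_k(w)$ weakly as Radon measures. Since $g_n(w_n)$ increases to $g(w)$, we get $g(w)\in L^1_{loc}(\Omega)$ and $-\Delta_pw=g(w)$. Passing to the limit in $-\Delta_pT_k(w_n)\geq g_n(w_n)\chi_{\{w<k\}}$, we see that $w$ is a weak supersolution.

The elliptic comparison principle gives $w_n\leq z_n\leq T_j(w)$ for $j>\sup z_n$. Hence $z_n\to w$, and $w$ is a weak solution. It is minimal by Lemma \ref{bar}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inc}]
We have $g(s)\leq Ks^{1/(p-1)}$ for $s\geq1$. As $g(s)/s\to\infty$, this forces $p<2$. Assume that $0\in\Omega$, and set
\[
l=\sup_\Omega x_1,\qquad\beta=\frac{p-1}{2-p},\qquad y=x_1-ct,\qquad W=(l/y)^\beta.
\]
In $\Omega\cap\{y>0\}$ we have $W\geq1$ and $W_t=c\beta l^\beta y^{-\beta-1}$. Both $\Delta_pW$ and $g(W)$ are at most $Cy^{-\beta-1}$, with $C$ independent of $c$. So $W$ is a supersolution for a fixed large $c$.

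Let $u_0<1$ in $\overline\Omega\cap\{x_1\geq0\}$. As in Lemma \ref{bar}(ii), compare $u_n$ with $T_k(W)$, extended by $k$ for $y\leq0$. We get $\overline u\leq W$ for $y>0$, hence $T^c(u_0)\geq l/c$.

Now fix a closed ball of radius $2\rho$ in $\Omega\cap\{x_1<0\}$, and take $M_0$ from Proposition \ref{inv} with $\tau=l/(2c)$. If moreover $u_0>2M_0$ on this ball, then $T^*(u_0)\leq l/(2c)$. The two conditions on $u_0$ define a nonempty relatively open subset of $X$.
\end{proof}

\section{Case of a general domain}\label{gen}

\subsection{A bounded barrier}

In this subsection we assume (\ref{A}). We need two lemmas.

\begin{lemma}\label{chain}
Let $W\in W^{1,p}_{loc}(\Omega)\cap L^\infty(\Omega)$ be nonnegative, with $-\Delta_pW\geq f\in L^1_{loc}(\Omega)$. Let $F$ be increasing, concave and Lipschitz on $[0,\infty)$, with right derivative $F'$. Then $-\Delta_pF(W)\geq F'(W)^{p-1}f$ in $\mathcal D'(\Omega)$.
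\end{lemma}

\begin{proof}
If $F$ is smooth, use the test function $F'(W)^{p-1}\xi$, with $0\leq\xi\in C_c^\infty(\Omega)$, and drop the term containing $F''\leq0$. In general, average $F$ over $(s,s+\delta)$ with a smooth weight. The derivatives of these averages converge boundedly and everywhere to $F'$, and we can let $\delta\to0$.
\end{proof}

\begin{lemma}\label{F}
There exist $s_1,\tau_0>0$ and, for every small $\e>0$, a bounded Lipschitz function $F=F_\e$ on $[0,\tau_0)\times[0,\infty)$ such that:

\noindent(i) $F(t,\cdot)$ is increasing and concave, with slope at most $1$, and $\inf F>0$;

\noindent(ii) near each point, $F$ is a $C^1$ function, or the minimum of two $C^1$ functions, and each of these branches satisfies
\begin{equation}\label{ineqF}
F_t\geq0,\qquad F_t+F_s^{\,p-1}g(s)\geq g(F);
\end{equation}

\noindent(iii) $F(0,s)\geq s$ for $s\leq s_1/4$, and $F_\e(0,s)\to s$ locally uniformly as $\e\to0$.
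\end{lemma}

\begin{proof}
Set $s_1=s_0+1$ and $\beta=2h(s_1)/s_1$. Since $h(s)/s\to\infty$, we can fix $s_2>s_1$ with $h(s_2-1)\geq\beta s_2$. Let $L$ be a Lipschitz constant of $g$ on $[0,s_2+1]$, and choose $\tau_0$ such that
\[
\frac{h(s_1)}{2\tau_0}\geq p\beta g(s_2)+Lh(s_1).
\]
Let $\e>0$ satisfy $\e h(s_2)<1$, $\e\beta<1$ and $\e<\int_{s_0}^{s_1}d\sigma/h(\sigma)$.

\textit{High values.} For $s\geq s_1$, and by extension slightly below $s_1$, define $\Phi(s)\in(s_0,s)$ by
\[
\int_{\Phi(s)}^s\frac{d\sigma}{h(\sigma)}=\e.
\]
Then $\Phi$ is bounded, because $\int^\infty d\sigma/h<\infty$, and $\Phi'=h(\Phi)/h(s)\in(0,1]$. It is concave, because $(\log\Phi')'=(h'(\Phi)-h'(s))/h(s)\leq0$ a.e. As $g/h^{p-1}$ is nondecreasing, $\Phi'(s)^{p-1}g(s)\geq g(\Phi(s))$. So $\Phi$ satisfies (\ref{ineqF}). Moreover
\begin{equation}\label{dev}
\e h(\Phi(s))\leq s-\Phi(s)\leq\e h(s).
\end{equation}

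\textit{Low values.} Set
\[
\ell(t,s)=(1-\beta\e)s+\e c(t),\qquad c(t)=\frac{h(s_1)}2\Big(1+\frac t{\tau_0}\Big).
\]
For $s\leq s_2$ and $t<\tau_0$ we have $g(\ell)\leq g(s)+L\e h(s_1)$, and $(1-\beta\e)^{p-1}\geq1-p\beta\e$. By the choice of $\tau_0$, $\ell$ satisfies (\ref{ineqF}).

\textit{Gluing.} From (\ref{dev}) we get $\Phi(s_2)\geq s_2-1$, and then
\[
\ell(t,s_1)<s_1-\e h(s_1)\leq\Phi(s_1),\qquad\Phi(s_2)\leq s_2-\e h(s_2-1)<\ell(t,s_2).
\]
Define $F=\ell$ for $s\leq s_1$, $F=\min(\ell,\Phi)$ for $s_1\leq s\leq s_2$, and $F=\Phi$ for $s\geq s_2$. Then (i) and (ii) hold. Finally $\ell(0,s)\geq s$ for $s\leq s_1/4$, and the convergence in (iii) follows from (\ref{dev}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{toP} under (\ref{A})]
Choose an ordered pair with $u_0\leq a$ and $b\leq w$. Let $u$ be the solution with datum $a$. It suffices to prove that $u$ is global, so suppose that $T^*=T^*(a)<\infty$. Fix $t_0\in(0,T^*)$ with $T^*<t_0+\tau_0$, and take $\tilde u$ from Lemma \ref{gap}. By Lemma \ref{bar}(ii), $\tilde u(\cdot,t_0)\leq w$.

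We claim that for $\e$ small
\begin{equation}\label{start}
u(\cdot,t_0)\leq F(0,\tilde u(\cdot,t_0))\quad\text{in }\Omega.
\end{equation}
Where $u(\cdot,t_0)\leq s_1/4$ this holds because $F(0,\tilde u)\geq F(0,u)\geq u$. On the compact subset $\{u(\cdot,t_0)\geq s_1/4\}$ of $\Omega$, the difference $\tilde u-u$ has a positive lower bound, and we use the convergence in Lemma \ref{F}(iii). We now fix such an $\e$, and set $K=\sup F<\infty$.

For $k\geq\sup\tilde u(\cdot,t_0)$, let $\Psi_k(x,t)=F(t-t_0,T_k(w(x)))$. By Lemmas \ref{chain} and \ref{F}(ii),
\begin{equation}\label{super}
\partial_t\Psi_k-\Delta_p\Psi_k\geq g(\Psi_k)-g(K)\chi_{E_k},\qquad E_k=\{w\geq k\}.
\end{equation}
At time $t_0$ we have $u\leq\Psi_k$ by (\ref{start}). Let $t_1\in(t_0,T^*)$. Near $\partial\Omega\times[t_0,t_1]$ we also have $u\leq\Psi_k$, since $\inf F>0$. Proposition \ref{L1} and Gronwall's lemma give
\[
\int_\Omega(u(x,t_1)-K)^+dx\leq\int_\Omega(u-\Psi_k)^+(x,t_1)\,dx\leq C|E_k|,
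\]
where $C$ depends on $t_1$ but not on $k$. As $w$ is finite a.e., $|E_k|\to0$. Hence $u\leq K$ on $[t_0,T^*)$, which contradicts $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero} for $p\geq2$ under (\ref{A})]
Let $u_n$ and $\overline u$ correspond to the zero datum. We may assume that $T=T^*(0)<\infty$. Fix $\tau\in(0,\min(1,T))$. We first show that
\begin{equation}\label{pos}
|\{\overline u(\cdot,T+\tau)=\infty\}|>0.
\end{equation}

Suppose not, and set $v_n=u_n(\cdot,\cdot+\tau)$. By Lemma \ref{bar}(i) there is an ordered pair with $b\leq v_n(\cdot,0)$ for all $n$. Let $u$ be the solution with datum $a$, so that $T^*(a)\leq T$. Choose $t_0$, $\tilde u$, $F$ and $K$ as in the previous proof. For $n$ large, $v_n(\cdot,t_0)\geq\tilde u(\cdot,t_0)$.

Set $\Psi_n=F(t-t_0,v_n)$. We have $0\leq\partial_tv_n\in L^2$, so for a.e. $t$ Lemma \ref{chain} applies with $f=g_n(v_n)-\partial_tv_n$. It gives
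\[
\partial_t\Psi_n-\Delta_p\Psi_n\geq F_t+F_s^{\,p-1}g_n(v_n)+(F_s-F_s^{\,p-1})\,\partial_tv_n.
\]
On the set where the two branches of $F$ agree, they give the same $\partial_t\Psi_n$ a.e., and we use the branch which realizes the right derivative. The last term is nonnegative, since $F_s\leq1$ and $p\geq2$. For $t\leq T$ we have $v_n\leq\overline u(\cdot,T+\tau)$. Hence (\ref{super}) holds for $\Psi_n$, with $E_n=\{g(\overline u(\cdot,T+\tau))>n\}$. As $|E_n|\to0$, we get $u\leq K$ on $[t_0,T^*(a))$ as before. This contradiction proves (\ref{pos}).

Next we use the expansion of positivity \cite[Chapter 4]{DGV}. For $p\geq2$ there are $\eta,C>0$, depending on $N,p$, with the following property. If $z\geq0$ satisfies $z_t\geq\Delta_pz$ in $B(x_0,C\rho)\times(0,\infty)$, and $z(\cdot,t_1)\geq M$ on half of $B(x_0,\rho)$, then $z\geq\eta M$ in $B(x_0,\rho)$ at some time in $(t_1,t_1+CM^{2-p}\rho^p]$.

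Take for $x_0$ a density point of the set in (\ref{pos}), and $\rho$ small with $C\rho^p\leq\tau$. For every $M\geq1$, and $n$ large, $u_n\geq\eta M$ in $B(x_0,\rho)$ at some time not exceeding $T+2\tau$. By Proposition \ref{inv}, $T^c(0)\leq T+3\tau$. We conclude by letting $\tau\to0$.
\end{proof}

\begin{remark}
Let $\Omega$ be the unit ball, $N>p$ and $g(s)=p^{p-1}(N-p)e^s$. Then $w=-p\log|x|$ is a weak solution of (\ref{E}), so the solution of (\ref{P}) with $u_0=0$ is global. For $N\geq p+4p/(p-1)$ this $w$ is the extremal solution, see \cite{GPP,CS}. Theorem \ref{toE} then shows that $u$ becomes unbounded in infinite time.
\end{remark}

\subsection{The critical growth}

\begin{proof}[Proof of Theorem \ref{crit}]
By Hopf's lemma we can fix $K$ such that $2K|\nabla\phi|^p+K\phi\geq1$ in $\overline\Omega$. Set
\[
V=A\phi+KA^{2-p}(2\phi-\phi^2),\qquad A=A_0+Bt,\qquad A_0^{p-1}\geq4pK.
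\]
As a function of $\phi\in[0,1]$, $V$ has first derivative at least $A$ and second derivative $-2KA^{2-p}$. Therefore
\[
-\Delta_pV\geq\lambda_1A^{p-1}\phi^{p-1}+2K|\nabla\phi|^p,\qquad V_t\geq\frac B2\,\phi.
\]
Also $V\leq A\phi(1+2KA^{1-p})$ and $\phi^{p-1}\leq\phi$, so that
\[
g(V)\leq1+\lambda_1A^{p-1}\phi^{p-1}+C_p\lambda_1K\phi.
\]
Thus $V$ is a supersolution if $B\geq2K(1+C_p\lambda_1)$. Any $u_0\in X$ lies below $A_0\phi$ for $A_0$ large, hence its solution is global.

Suppose now that $w$ is a weak supersolution of (\ref{E}). By Lemma \ref{bar}, $0\ll w$. For $0\leq\xi\in C_c^\infty(\Omega)$, the test function $\xi^p/T_k(w)^{p-1}$ and Picone's inequality \cite{AH} give
\[
\int_{\{w<k\}}(\lambda_1+w^{1-p})\,\xi^p\,dx\leq\int_\Omega|\nabla\xi|^p\,dx.
\]
Let $k\to\infty$, then $\xi\to\phi$ in $W^{1,p}_0(\Omega)$. By Fatou's lemma $\int_\Omega w^{1-p}\phi^p\,dx\leq0$, which is impossible since $w$ is finite a.e.
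\end{proof}

\section{Case of a convex domain}\label{conv}

In this section $\Omega$ is convex, with diameter $D$, and (\ref{A}) is not assumed. Convexity enters only through the first lemma.

\subsection{Large values fill a ball}

\begin{lemma}\label{mp}
Let $a\in X$ with $0\ll a$, and let $u_n$ correspond to the datum $a$. There exist $d_1,\rho_1>0$ such that, for every $x\in\Omega$ with $d(x)\leq d_1$, there is a ball $B_x\subset\Omega$ of radius $\rho_1$ with
\[
u_n(x,t)\leq\inf_{B_x}u_n(\cdot,t)\qquad\text{for all }n\text{ and }t.
\]
\end{lemma}

\begin{proof}
For a unit vector $e$, set
\[
m(e)=\max_{x\in\overline\Omega}x\cdot e,\qquad\Sigma(e,\lambda)=\{x\in\Omega:x\cdot e>m(e)-\lambda\}.
\]
For $x$ near $\partial\Omega$, let $\bar x$ be the nearest boundary point and $\nu$ the outer normal at $\bar x$. Let $R$ be a uniform radius of interior tangent balls.

If $x\in\Sigma(e,\lambda)$, then $d(x)<\lambda$. Since $B(\bar x-R\nu,R)\subset\Omega$, we have $R(1-\nu\cdot e)\leq m(e)-\bar x\cdot e\leq2\lambda$. Hence there is $\lambda_0>0$ such that $\partial_ed<0$ and $\partial_ea<0$ in $\Sigma(e,2\lambda_0)$, for every $e$.

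Let $\lambda\leq\lambda_0$, and let $x^\lambda$ be the reflection of $x$ in the hyperplane $\{y\cdot e=m(e)-\lambda\}$. For $x\in\Sigma(e,\lambda)$ it follows that $x^\lambda\in\Omega$ and $a(x)\leq a(x^\lambda)$. By comparison in $\Sigma(e,\lambda)$, $u_n(x,t)\leq u_n(x^\lambda,t)$. Consequently
\[
u_n(x,t)\leq u_n(x-se,t)\qquad\text{for }x\in\Sigma(e,\lambda_0/2),\quad0<s\leq\lambda_0.
\]

Now let $d(x)\leq d_1=\lambda_0/4$. By convexity, $m(\nu)-x\cdot\nu=d(x)$. Thus $x\in\Sigma(e,\lambda_0/2)$ whenever $|e-\nu|<\lambda_0/(4D)$. The corresponding points $x-se$ fill a truncated cone, which contains a ball of fixed radius.
\end{proof}

\begin{proposition}\label{ball}
Let $(a,b)$ be an ordered pair with $T^*=T^*(a)<\infty$, and let $v_n$ be the approximate solutions with datum $b$. For every $\tau>0$ there is $\rho>0$ with the following property. For every $M$, there exist $n$, a time $t\leq T^*+\tau$, and a ball of radius $\rho$ in $\Omega$ on which $v_n(\cdot,t)\geq M$.
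\end{proposition}

\begin{proof}
Let $u$ be the solution with datum $a$, and take $d_1$ from Lemma \ref{mp}, so small that $d$ is smooth in $\{d\leq d_1\}$. If $u$ is unbounded in $\{d\leq d_1\}\times[0,T^*)$, the result follows from that lemma, since $v_n\geq u_n$. So we assume that $u$, and hence $g(u)$, is bounded in this set. Comparison with $K(1-e^{-kd})$, for $k$ and then $K$ large, gives a constant $M_1$ such that
\begin{equation}\label{slope}
u\leq M_1d\qquad\text{in }\{d\leq d_1\}\times[0,T^*).
\end{equation}

\textit{Step 1: choice of the constants.} Assume that $0\in\Omega$. Set $C_1=2D+1$ and $c_0=2M_1C_1+1$. Let $L$ be a Lipschitz constant of $g$ on $[0,4c_0]$, and $\tau_0=1/(2L+1)$. Fix $t_0\in(0,T^*)$ with $T^*<t_0+\tau_0$, and take $\tilde u$ from Lemma \ref{gap}. For $n$ large we have $v_n(\cdot,t_0)\geq\tilde u(\cdot,t_0)$. By (\ref{slope}) and Proposition \ref{reg}(ii), there is $d_2\in(0,d_1/2)$ such that
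\[
u(\cdot,t_0)\leq1,\qquad|\nabla u(\cdot,t_0)|\leq2M_1\qquad\text{in }\{d<2d_2\}.
\]

\textit{Step 2: the barrier.} Let $0<\e<1/2$ with $C_1\e<d_2$. Set $\theta=1-\e$ and $\gamma=\theta^{-(p-1)/p}$, so that $1<\gamma\leq1+2\e$. For $|k|\leq\e$ set $Y(x)=\gamma x+k$. Then $|Y(x)-x|\leq C_1\e$, so $Y$ maps $\Omega_\e=\{d>C_1\e\}$ into $\Omega$. For $x\in\Omega_\e$ and $t_0\leq t<T^*$ define
\begin{gather*}
z(x,t)=v_n\Big(Y(x),\,t_0+\frac{t-t_0}\theta\Big),\\
V=\theta z+\e c(t),\qquad c(t)=c_0\Big(1+\frac{t-t_0}{\tau_0}\Big)\leq2c_0.
\end{gather*}
Since $\theta^{p-1}\gamma^p=1$, we have
\[
V_t-\Delta_pV=g_n(z)+\frac{\e c_0}{\tau_0}.
\]
Note that $V=z+\e(c-z)$. If $z\geq2c_0$, then $V\leq z$. If $z<2c_0$, then $g_n(V)\leq g_n(z)+2Lc_0\e$. In both cases $V_t-\Delta_pV\geq g_n(V)$.

\textit{Step 3: comparison.} On $\partial\Omega_\e$, (\ref{slope}) gives $u\leq M_1C_1\e\leq V$. At time $t_0$, for $C_1\e<d(x)<d_2$, Step 1 gives
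\[
V(x,t_0)\geq\theta u(Y(x),t_0)+\e c_0\geq u(x,t_0)-2M_1C_1\e-\e+\e c_0=u(x,t_0).
\]
On $\{d\geq d_2\}$ we have $V(x,t_0)\geq\theta\tilde u(Y(x),t_0)$. As $\e\to0$ this tends to $\tilde u(x,t_0)>u(x,t_0)$, uniformly in $x$ and $k$. We can therefore fix $\e\leq\tau/2$, independent of $n$ and $k$, such that $u\leq V$ in $\Omega_\e$ at time $t_0$.

Let $t\in(t_0,T^*)$, and take $n$ so large that $u=u_n$ on $[0,t]$. By comparison,
\[
u(x,t)\leq v_n(\gamma x+k,t')+c_0\qquad\text{for all }x\in\Omega_\e,\ |k|\leq\e,
\]
where $t'=t_0+(t-t_0)/\theta\leq T^*+2\e\tau_0\leq T^*+\tau$. Choose $(x,t)$ with $t>t_0$ and $u(x,t)>\max(M+c_0,M_1d_1)$. Then $x\in\Omega_\e$ by (\ref{slope}), and $v_n(\cdot,t')\geq M$ in $B(\gamma x,\e)\subset\Omega$.
\end{proof}

\subsection{Complete blow-up and global existence}

\begin{proof}[Proof of Theorem \ref{comp}]
There is nothing to prove in (i), or in the first part of (ii), if $T^*(u_0)=\infty$. Otherwise let $T>T^*(u_0)$ and $\tau=(T-T^*(u_0))/2$. Choose an ordered pair with $u_0\leq a$ and $b\leq v_0$, so that $T^*(a)\leq T^*(u_0)$. Take $\rho$ from Proposition \ref{ball}, and apply that proposition with $M=2M_0$, where $M_0$ corresponds to $\rho/2$ and $\tau$ in Proposition \ref{inv}. The latter gives (i). Under (\ref{GV}) it gives $T^c(v_0)\leq T$, and we let $T\to T^*(u_0)$.

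For $0<\kappa'<\kappa$ we deduce that
\[
T^*(u_0+\kappa\zeta)\leq T^c(u_0+\kappa\zeta)\leq T^*(u_0+\kappa'\zeta).
\]
Thus $T^c=T^*$ at every continuity point of the nonincreasing map $\kappa\mapsto T^*(u_0+\kappa\zeta)\in(0,\infty]$. This map has at most countably many discontinuities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toP} for convex $\Omega$]
Choose $b\in X$ with $u_0\ll b\leq w$. By Lemma \ref{bar}(ii), the proper solution with datum $b$ stays below $w$, which is finite a.e. By Theorem \ref{comp}(i), $T^*(u_0)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero} for convex $\Omega$]
Let $u$ be the solution with zero datum, and $0<\tau<\min(1,T^*(0))$. By Lemma \ref{bar}(i), $0\ll u(\cdot,\tau)$. The proper solution with datum $u(\cdot,\tau)$ is $\overline u(\cdot,\cdot+\tau)$. So Theorem \ref{comp}(ii) gives $T^c(0)\leq\tau+T^*(0)$, and we let $\tau\to0$.
\end{proof}

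\begin{proof}[Proof of Corollary \ref{equi}]
If $g(0)=0$, the zero function solves both problems. Let $g(0)>0$. One implication is Theorem \ref{toE}. Conversely, a weak solution $w$ satisfies $0\ll w$ by Lemma \ref{bar}(ii), and Theorem \ref{toP} applies with $u_0=0$. Finally, if $p\leq2$ and $g$ is convex and satisfies (\ref{osg}), then (\ref{H}) holds, and so does (\ref{A}) with $h=g$.
\end{proof}

\end{document}
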